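# A short proof of the Galashin–Lam twist theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galashin and Lam proved that the twist of an open Richardson variety preserves the totally positive part and satisfies Chamber Ansatz formulas. We give a short proof in all types. The twist is a product of two involutions, and one $SL_2$ identity shows that both preserve total nonnegativity. This argument uses no parametrization of Richardson cells. The Chamber Ansatz formulas for the minors of Leclerc, Ingermanson and Marsh–Rietsch all follow from one recursion in the torus.

## 1. The theorem

We use the conventions of [GL]. Let $G$ be a simply connected complex semisimple group with a pinning $(\phi_i)_{i\in I}$, opposite Borel subgroups $B=HN$ and $B_-=HN_-$, Weyl group $W$, and fundamental weights $\omega_i$. Put
$$x_i(t)=\phi_i\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad y_i(t)=\phi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad \alpha_i^\vee(t)=\phi_i\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad \dot s_i=\phi_i\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
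The lift $\dot u$ of $u\in W$ is the product of the $\dot s_i$ along a reduced word.

Let $H_{>0}=\{h\in H: h^{\omega_i}>0\text{ for all }i\}$. The monoid $G_{\ge0}$ is generated by $H_{>0}$ and all $x_i(t),y_i(t)$ with $t>0$. The closure of its image in $\mathcal B=G/B_-$ is Lusztig's $\mathcal B_{\ge0}$, which is therefore stable under $G_{\ge0}$. For $v\le w$ put
$$R_{v,w}=(BvB_-\cap B_-wB_-)/B_-,\qquad R^{>0}_{v,w}=R_{v,w}\cap\mathcal B_{\ge0}.$$

We use three commuting involutions of $G$. The first two preserve $G_{\ge 0}$.

* The anti-automorphism $T$ exchanges $x_i(t)$ with $y_i(t)$ and fixes $H$ pointwise. It sends $\dot u$ to $\dot u^{-1}$.
* The anti-automorphism $\iota$ fixes $x_i(t)$ and $y_i(t)$ and inverts $H$. It sends $\dot u$ to the lift of $u^{-1}$.
* The automorphism $g^*=(g^T)^{-1}$ exchanges $N$ with $N_-$, inverts $H$, and fixes every $\dot u$.

**The twists** [GL, Definition 2.5]. Each $F\in R_{v,w}$ has a unique representative $p(F)\in \dot vN\cap N\dot v$. Choose any representative $g\in N\dot v$ of $F$, and define $\eta,\xi\in N$ by
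$$g^T\dot w\in \eta B_-,\qquad \dot w\,p(F)^T\in B_-\xi. \tag{1}$$
The *twist* $\tau F\in R_{v,w}$ is determined by
$$B_-\,p(\tau F)=B_-\dot v\eta. \tag{2}$$
The *left twist* of $F$ is $\xi\dot vB_-$. We check in §4 that these definitions make sense.

**The parameters** [MR]. Fix a reduced word $w=s_{i_1}\cdots s_{i_m}$, and put $w_r=s_{i_1}\cdots s_{i_r}$. The positive subexpression for $v$ is the sequence $1=v_0,\dots,v_m=v$ with
$$v_r\in\{v_{r-1},\,v_{r-1}s_{i_r}\},\qquad v_{r-1}s_{i_r}>v_{r-1}.$$
Let $J=\{r:v_r=v_{r-1}\}$. For $\mathbf t\in(\mathbb C^\times)^J$ put $g(\mathbf t)=g_1\cdots g_m$, where $g_r=x_{i_r}(t_r)$ for $r\in J$ and $g_r=\dot s_{i_r}$ otherwise.

**The minors.** Let $\nabla_i$ be the regular function on $G$ that equals $h^{-\omega_i}$ on $NhN_-$ for each $h\in H$. It is invariant under $T$. For $0\le r\le m$ define
$$\Phi_{r,i}(g)=\nabla_i(\dot v_r^{-1}g\dot w_r),\qquad L_{r,i}(g)=\Phi_{r,i}(\dot v g^*\dot w^{-1}),\qquad M_{r,i}(g)=\Phi_{r,i}(g^T).$$
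In the notation for generalized minors of [FZ] and [GL, §3.3], we have $\nabla_i(g)=\Delta^{\omega_i}_{\omega_i}(g^*)=\Delta^{\omega_i}_{\omega_i}(g^\iota)$, and
$$L_{r,i}=\Delta^{v^{-1}v_r\omega_i}_{w^{-1}w_r\omega_i},\qquad M_{r,i}=\Delta^{-w_r\omega_i}_{-v_r\omega_i}.$$
The functions of Leclerc [Le], Ingermanson [In] and Marsh–Rietsch [MR] are $L_{r-1,i_r}$, $M_{r-1,i_r}$ and $M_{r,i_r}$, respectively.

**Theorem** (Galashin–Lam). *Let $v\le w$.*

**(a)** *The twist $\tau$ is an automorphism of $R_{v,w}$ whose inverse is the left twist. It restricts to a homeomorphism $R^{>0}_{v,w}\to R^{>0}_{v,w}$.*

**(b)** *Let $F=g(\mathbf t)B_-$ with $\mathbf t\in(\mathbb C^\times)^J$. Let $(f_{r,i})$ be any of the following three families.*

* *Leclerc: $f_{r,i}=L_{r,i}(\eta)$, for any $\eta\in N$ that represents the twist as in (2).*
* *Ingermanson: $f_{r,i}=M_{r,i}(b^T)$, for any $b\in B_-$ with $b\dot wB_-=F$ and $M_{m,i}(b^T)=1$ for all $i$.*
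* *Marsh–Rietsch: $f_{r,i}=M_{r,i}(\xi)$, where $\xi$ is the element in (1) that represents the left twist.*

*Then, for $r\in J$ and $i=i_r$,*
$$t_r=\frac{\prod_{j\ne i}f_{r,j}^{-\langle\alpha_i,\alpha_j^\vee\rangle}}{f_{r-1,i}\,f_{r,i}}. \tag{3}$$
*Conversely, for all $r$ and $i$,*
$$L_{r,i}(\eta)=M_{r,i}(b^T)=\prod_{k\in J,\ k>r}t_k^{-\langle\omega_i,\,s_{i_{r+1}}\cdots s_{i_{k-1}}\alpha^\vee_{i_k}\rangle}, \tag{4}$$
$$M_{r,i}(\xi)=\prod_{k\in J,\ k\le r}t_k^{-\langle\omega_i,\,s_{i_r}\cdots s_{i_{k+1}}\alpha^\vee_{i_k}\rangle}. \tag{5}$$

The minors $L_{r,i}$ and $M_{r,i}$ do not change when $r$ passes a letter other than $i$. So each factor in (3) is one of the named functions or equals $1$.

This is the main theorem of [GL], in the precise form given by their Theorems 2.6, 2.8, 2.12 and 11.6. Their comparison with the Muller–Speyer twist and their statement over semifields are separate results, which we do not treat.

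## 2. Previous work and what is new

For $v=1$ the twist and its Chamber Ansatz are due to Berenstein, Fomin and Zelevinsky [BFZ, BZ1]. The Grassmannian and positroid cases are due to Marsh–Scott [MSc] and Muller–Speyer [MSp].

The simplest proof of the general theorem that I know of is the original one. Serhiyenko and Sherman-Bennett [SS] use the results of [GL] as an input. A twist of braid varieties is obtained in [CG+] as a Donaldson–Thomas transformation, within the theory of their cluster structures.

Galashin and Lam reduce positivity to three statements, which they prove separately.

1. The *chiral map* preserves positivity. This uses an induction on Marsh–Rietsch parametrizations and the closure relations between positive cells [GL, §6.1].
2. The *opposite chiral map* preserves positivity. This uses statement 1, two reversal maps and a theorem of Lusztig [GL, §§6.2–6.3].
3. A certain torus element is positive. This uses another induction on parametrizations [GL, Lemma 7.1].

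They quote the left Chamber Ansatz from [MR]. They prove the right one separately, using further inductions and an invariance result of Leclerc [GL, §8].

We keep their reduction, recast in terms of two involutions. There are two new points.

* **Positivity.** All three statements follow from one observation. For a generic nonnegative flag, the transition matrix between its representatives in two adjacent Weyl charts lies in $G_{\ge0}$. The resulting Proposition 3 holds on whole charts and does not mention Richardson varieties. Its proof needs no parametrizations, closure relations or reversal maps.
* **Chamber Ansatz.** The left and right formulas solve the same recursion, started from opposite ends. The equality of Leclerc's and Ingermanson's minors follows at once. Compare [GL, Remarks 2.11 and 8.6], on the difficulty of relating the two formulas.

Some ingredients are borrowed. Weyl charts are used in total positivity in [GKL, BH]. The matrix $y_i(t)\alpha_i^\vee(1/t)$ below is the factor $x_{-i}(t)$ of [BZ2]. The use of intermediate flags in §6 follows [MR], and chamber minors are packaged into torus elements in [GLS].

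No result of [GL] and no theorem on total positivity is assumed in the proof.

## 3. Standard facts

We use the following facts about the Bruhat decomposition; see [Bo] and [MR, §§4.1–4.3].

**(B1)** For $u\in W$, the projection maps $\dot uN$ isomorphically onto an open set $U_u\subset\mathcal B$, the *Weyl chart*. Write $p_u:U_u\to\dot uN$ for the inverse. The chart contains the cell $BuB_-/B_-$, on which $p_u\in N\dot u$. It also contains the cell $B_-uB_-/B_-$, on which $p_u\in N_-\dot u$.

**(B2)** Each double coset $NgN_-$, and each double coset $N_-gN_-$, contains exactly one element of $N_G(H)$.

**(B3)** We have $\dot u^{-1}N\dot u\subset NN_-$. Hence $\nabla_i(\dot u^{-1}g)=h^{-\omega_i}$ for $g\in N\dot uhN_-$.

**(B4)** Let $w=s_{i_1}\cdots s_{i_m}$ be reduced and $g_r\in B_-s_{i_r}B_-$. Then $g_1\cdots g_m\in B_-wB_-$, and the flag $g_1\cdots g_mB_-$ determines all the flags $g_1\cdots g_rB_-$.

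We also use two identities for $t\neq 0$, checked by multiplying $2\times2$ matrices:
$$x_i(t)=y_i(1/t)\,\alpha_i^\vee(t)\dot s_i\,y_i(1/t), \tag{6}$$
$$x_i(t)=\dot s_i\,x_i(-1/t)\cdot y_i(t)\,\alpha_i^\vee(1/t). \tag{7}$$

## 4. The twist is a product of two involutions

Define
$$X_{v,w}=\dot vN\cap N\dot v\cap B_-wB_-,\qquad Z_{v,w}=\dot wB\cap B_-\dot w\cap N\dot vN_-.$$
Both sets project into $R_{v,w}$.

Let $F\in R_{v,w}$. By (B1), its unique representative in $X_{v,w}$ is $p(F)=p_v(F)$. Its representatives in $\dot wB$ form the coset $p_w(F)H$, which lies in $B_-\dot w$. By (B2), exactly one of them lies in $N\dot vN_-$, namely
$$z(F)=p_w(F)\,h,\qquad\text{where }h\in H\text{ and }p_w(F)^{-1}p_v(F)\in hN_-. \tag{8}$$
So $z(F)$ is the unique representative of $F$ in $Z_{v,w}$. Both $p$ and $z$ are regular on $R_{v,w}$.

The involution $\iota$ exchanges $X_{v,w}$ with $X_{v^{-1},w^{-1}}$. The involution $g\mapsto g^{*\iota}$ reverses products and exchanges $N$ with $N_-$, so it exchanges $Z_{v,w}$ with $Z_{v^{-1},w^{-1}}$. Therefore
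$$C(F)=p(F)^\iota B_-,\qquad D(F)=z(F)^{*\iota}B_-$$
define involutions of the set $\mathcal B$. Each restricts to isomorphisms $R_{v,w}\to R_{v^{-1},w^{-1}}$.

**Lemma 1.** *We have $\tau=C\circ D$, and $\tau^{-1}$ is the left twist. Moreover,*
$$z(F)\in N\dot v\eta^*\quad\text{for every }\eta\in N\text{ satisfying (2)}, \tag{9}$$
$$F=\xi^T\dot wB_-. \tag{10}$$

*Proof.* Let $g\in N\dot v$ represent $F$, and put $z=z(F)$. Both lie in $N\dot vN_-$, so (B2) gives $g=z\eta^T$ for some $\eta\in N$. Since $z\in\dot wB$, we have $g^T\dot w=\eta z^T\dot w\in\eta B_-$. Thus $\eta$ is the element in (1).

Now $z^*=g^*\eta\in N_-\dot v\eta$. So (2) reads
$$B_-\,p(\tau F)=B_-\,z(F)^*,$$
whichever $g$ was chosen. After applying $\iota$, this says $C(\tau F)=D(F)$. Hence $\tau$ is well defined, equals $C\circ D$, and is an automorphism.

For any $\eta\in N$ satisfying (2), applying $*$ gives $z\in B\dot v\eta^*$. Since $z\in N\dot vN_-$, (B2) gives (9).

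Finally, put $p=p(F)$ and $z'=z(\tau^{-1}F)$. Apply (9) to the flag $\tau^{-1}F$, with $\eta=\dot v^{-1}p$. This gives $z'=\xi p^*$ for some $\xi\in N$. Then $\dot wp^T=\dot wz'^{-1}\xi\in B_-\xi$, so $\xi$ is the element in (1). Since $p^*\in\dot vN_-$, we get $\tau^{-1}F=\xi\dot vB_-$. Also $p=\xi^Tz'^*\in\xi^T\dot wB_-$, which is (10). ∎

## 5. Positivity

The next lemma is classical (cf. [Lu]). We include a proof for completeness.

**Lemma 2.**

(i) *For $u\in W$ and $g\in G_{\ge0}$, we have $\dot uB_-\in\mathcal B_{\ge0}$ and $\nabla_i(\dot u^{-1}g)\ge0$.*

(ii) *The flags $gB_-$ with $g\in G_{\ge0}$ that lie in every Weyl chart are dense in $\mathcal B_{\ge0}$.*

*Proof.* (i) Let $K$ be the closure of $G_{\ge0}N_-$ in $G$. It is stable under $G_{\ge0}$ on the left and under $H_{>0}N_-$ on the right. Suppose $\dot u\in K$ and $s_ju>u$. Then $\dot u^{-1}y_j(1/t)\dot u\in N_-$. So (6), applied to $x_j(t)\dot u\in K$, gives $y_j(1/t)\dot s_j\dot u\in K$ for all $t>0$. Letting $t\to\infty$ gives $\dot s_j\dot u\in K$. Hence every $\dot u$ lies in $K$, and $\dot uB_-\in\mathcal B_{\ge0}$.

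The elements $y_j(a)$ and $x_k(b)$ commute for $j\ne k$, and
$$y_j(a)x_j(b)=x_j(b/c)\,\alpha_j^\vee(1/c)\,y_j(a/c),\qquad c=1+ab.$$
Hence $G_{\ge0}\subset NH_{>0}N_-$, and so $\nabla_i\ge0$ on $K$. Therefore $\nabla_i(\dot u^{-1}g)=\nabla_i(g^T\dot u)\ge0$.

(ii) The subgroups $x_j(\mathbb C)$ and $y_j(\mathbb C)$ generate $G$, so some finite product of them gives a surjection $\pi:\mathbb C^k\to G$ [Bo, Proposition 2.2]. Fix $g\in G_{\ge0}$. The points $a$ for which $\pi(a)gB_-$ lies in every chart form a nonempty Zariski open set. This set contains points of $\mathbb R_{>0}^k$ arbitrarily close to $0$. ∎

Here is the key step.

**Proposition 3.** *Let $F\in\mathcal B_{\ge0}$, and write $p_u=p_u(F)$ whenever $F\in U_u$.*

(i) *If $F\in U_u\cap U_{u'}$, then $p_{u'}^{-1}p_u\in H_{>0}N_-$.*

(ii) *If $F\in U_u$, then $p_u^{\iota}B_-$ and $p_u^{*\iota}B_-$ lie in $\mathcal B_{\ge0}$.*

*Proof.* The charts are open, the maps $p_u$ are continuous, and $H_{>0}N_-$ and $\mathcal B_{\ge0}$ are closed. By Lemma 2(ii), we may therefore assume that $F=gB_-$ with $g\in G_{\ge0}$ and that $F$ lies in every chart.

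(i) Write $g\in p_uhN_-$ with $h\in H$. Then $h^{-\omega_i}=\nabla_i(\dot u^{-1}g)\ge0$ for all $i$, so $h\in H_{>0}$. Thus $p_u\in gH_{>0}N_-$ for every $u$, which gives (i).

(ii) We claim that
$$p_u\in p_{us_i}\,G_{\ge0}\qquad\text{whenever } us_i>u. \tag{11}$$
Write $p_u=\dot u\,n\,x_i(t)$ with $n\in N\cap\dot s_iN\dot s_i^{-1}$. If $t=0$, then $p_u\in\dot u\dot s_i\cdot N\dot s_i^{-1}$, which contradicts $F\in U_{us_i}$ by (B2). So $t\ne0$, and (7) gives
$$p_u=\underbrace{\dot u\dot s_i\,(\dot s_i^{-1}n\dot s_i)\,x_i(-1/t)}_{\in\ \dot u\dot s_iN}\ \cdot\ \underbrace{y_i(t)\,\alpha_i^\vee(1/t)}_{\in\ B_-}.$$
The first factor is $p_{us_i}$. By (i), the second lies in $H_{>0}N_-$, which forces $t>0$. So the second factor lies in $G_{\ge0}$, proving (11).

Let $w_\circ$ be the longest element of $W$. Iterate (11) along a reduced word for $w_\circ$ that begins with one for $u$. We obtain $a,b\in G_{\ge0}$ with
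$$p_u=p_{w_\circ}\,a,\qquad p_u=p_1\,b^{-1}.$$
Since $p_{w_\circ}^\iota\in N\dot w_\circ=\dot w_\circ N_-$ and $p_1^{*\iota}\in N_-$, it follows that
$$p_u^\iota B_-=a^\iota\,\dot w_\circ B_-,\qquad p_u^{*\iota}B_-=b^{T\iota}B_-.$$
Both flags lie in $\mathcal B_{\ge0}$, the first by Lemma 2(i). ∎

**Proof of Theorem (a).** Let $F\in R^{>0}_{v,w}$, so that $F\in U_v\cap U_w$. With $h$ as in (8),
$$C(F)=p_v^\iota B_-,\qquad D(F)=h\,p_w^{*\iota}B_-.$$
By Proposition 3, we have $h\in H_{>0}$ and both flags lie in $\mathcal B_{\ge0}$. This holds for all $v\le w$, so $C$ and $D$ map $\mathcal B_{\ge0}$ into itself. Hence the mutually inverse automorphisms $\tau=CD$ and $\tau^{-1}=DC$ of $R_{v,w}$ both map $R^{>0}_{v,w}$ into itself. Together with Lemma 1, this proves (a). ∎

## 6. The Chamber Ansatz

**Proof of Theorem (b).** Put $g_{\le r}=g_1\cdots g_r$, and set $t_r=1$ for $r\notin J$. Then
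$$g_{\le r}\in N\dot v_r,\qquad g_r\in N_-\,\alpha_{i_r}^\vee(t_r)\dot s_{i_r}\,N_-. \tag{12}$$
The first inclusion holds because each root $v_{r-1}\alpha_{i_r}$ is positive, and the second holds by (6). In particular $F\in R_{v,w}$, by (B4).

Take any $b\in B_-$ with $b\dot wB_-=F$. By (B4), we have $b\dot w_rB_-=g_{\le r}B_-$ for all $r$. Define $h_r\in H$ by
$$b\dot w_r\in g_{\le r}\,h_r\,N_-.$$
By (12) and (B3),
$$\Phi_{r,i}(c)=h_r^{-\omega_i}\qquad\text{for every }c\in Nb. \tag{13}$$
For $i=i_r$, (12) also gives
$$\dot s_i=(b\dot w_{r-1})^{-1}\,b\dot w_r\ \in\ N_-\,h_{r-1}^{-1}\,\alpha_i^\vee(t_r)\,\dot s_i\,h_r\,N_-.$$
By (B2), therefore,
$$h_{r-1}=\alpha_{i}^\vee(t_r)\,s_{i}(h_r),\qquad\text{equivalently}\qquad h_r=\alpha_{i}^\vee(t_r)\,s_{i}(h_{r-1}). \tag{14}$$

Evaluate the first equation at $\omega_i$, using
$$s_i\omega_i=-\omega_i-\sum_{j\ne i}\langle\alpha_i,\alpha_j^\vee\rangle\omega_j.$$
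The result is (3) for the numbers $f_{r,j}=h_r^{-\omega_j}$. If $h_m=1$, iterating the first equation shows that these numbers are the products in (4). If $h_0=1$, iterating the second shows that they are the products in (5).

It remains to recognize the three families as instances of (13).

* **Leclerc.** Take $b=z(F)\dot w^{-1}$ and $c=\dot v\eta^*\dot w^{-1}$. Then $c\in Nb$ by (9). Since $b\dot w=z(F)\in N\dot vN_-$, we have $h_m=1$.
* **Ingermanson.** Take $c=b$, the given element. By (13), its normalization says exactly that $h_m=1$.
* **Marsh–Rietsch.** Take $c=b=\xi^T$, as (10) allows. Since $\xi^T\in N_-$, we have $h_0=1$. ∎

**Remark.** Marsh and Rietsch show that $\mathbf t\mapsto g(\mathbf t)B_-$ has dense image in $R_{v,w}$ and restricts to a homeomorphism $\mathbb R_{>0}^J\to R_{v,w}^{>0}$ [MR, §§4–5 and Theorem 11.3]. We have not used this. Combined with the Theorem, it gives two further formulations found in [GL].

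First, take $\eta=\dot v^{-1}p(\tau F)$ and $b=z(F)\dot w^{-1}$, which are regular in $F$. By density, the equality $L_{r,i}(\eta)=M_{r,i}(b^T)$ then holds on all of $R_{v,w}$.

Second, the monomial maps $\mathbf t\mapsto(L_{r-1,i_r}(\eta))_{r\in J}$ and $\mathbf t\mapsto(M_{r,i_r}(\xi))_{r\in J}$ are triangular with diagonal exponents $-1$. So each family of minors gives a homeomorphism $R^{>0}_{v,w}\to\mathbb R_{>0}^J$.

## References

[BFZ] A. Berenstein, S. Fomin, A. Zelevinsky, *Parametrizations of canonical bases and totally positive matrices*, Adv. Math. 122 (1996).

[BH] H. Bao, X. He, *Product structure and regularity theorem for totally nonnegative flag varieties*, arXiv:2203.02137.

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[BZ1] A. Berenstein, A. Zelevinsky, *Total positivity in Schubert varieties*, Comment. Math. Helv. 72 (1997).

[BZ2] A. Berenstein, A. Zelevinsky, *Tensor product multiplicities, canonical bases and totally positive varieties*, Invent. Math. 143 (2001).

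[CG+] R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen, J. Simental, *Cluster structures on braid varieties*, J. Amer. Math. Soc. 38 (2025).

[FZ] S. Fomin, A. Zelevinsky, *Double Bruhat cells and total positivity*, J. Amer. Math. Soc. 12 (1999).

[GKL] P. Galashin, S. N. Karp, T. Lam, *Regularity theorem for totally nonnegative flag varieties*, J. Amer. Math. Soc. 35 (2022).

[GL] P. Galashin, T. Lam, *The twist for Richardson varieties*, arXiv:2204.05935.

[GLS] P. Galashin, T. Lam, M. Sherman-Bennett, *Braid variety cluster structures, II: general type*, arXiv:2301.07268.

[In] G. Ingermanson, *Cluster algebras of open Richardson varieties*, Ph.D. thesis, University of Michigan, 2019.

[Le] B. Leclerc, *Cluster structures on strata of flag varieties*, Adv. Math. 300 (2016).

[Lu] G. Lusztig, *Total positivity in reductive groups*, in Lie Theory and Geometry, Progr. Math. 123, Birkhäuser, 1994.

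[MR] B. Marsh, K. Rietsch, *Parametrizations of flag varieties*, Represent. Theory 8 (2004).

[MSc] B. Marsh, J. Scott, *Twists of Plücker coordinates as dimer partition functions*, Comm. Math. Phys. 341 (2016).

[MSp] G. Muller, D. Speyer, *The twist for positroid varieties*, Proc. London Math. Soc. 115 (2017).

[SS] K. Serhiyenko, M. Sherman-Bennett, *Leclerc's conjecture on a cluster structure for type A Richardson varieties*, arXiv:2210.13302.
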